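\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{corollaryA}{Corollary}
\renewcommand{\thecorollaryA}{\Alph{corollaryA}}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\NC}{\mathsf{NC}^1}
\newcommand{\ALOGTIME}{\mathsf{ALOGTIME}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\polyL}{\mathsf{polyL}}
\newcommand{\LEAF}{\mathsf{LEAF}}
\newcommand{\nand}{\mathsf{nand}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\CWP}{\mathrm{CompressedWP}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\at}[1]{\xrightarrow{\,#1\,}}

\title{Short proofs for groups with ALOGTIME-hard word problems\\
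and PSPACE-complete compressed word problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main results of Bartholdi, Figelius, Lohrey and
Wei\ss{} on word problems of non-solvable groups. For Thompson's groups,
Grigorchuk's group and the Gupta--Sidki groups, $\PSPACE$-hardness of the
compressed word problem follows from a four-line translation of quantified
Boolean formulas into group elements. The same argument removes a torsion
hypothesis, and so covers the Basilica group. The leaf language theorem for
wreath products $G\wr\Z$ follows from a product over a Boolean cube, with one
linear equation for each gate of a circuit.
\end{abstract}

\section{Introduction}

The \emph{word problem} of a finitely generated group, posed by Dehn in 1911,
asks whether a given product of generators is the identity. Barrington
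\cite{Bar} showed that it is $\NC$-complete for finite non-solvable groups, by
using commutators as conjunctions. Robinson \cite{Rob} carried the lower bound
over to non-abelian free groups. Bartholdi, Figelius, Lohrey and Wei\ss{}
\cite{BFLW} isolated the property that both proofs need, called \emph{efficient
non-solvability}, and verified it for further groups. Their first main result
is the following.

\begin{corollaryA}[\cite{BFLW}]\label{cor:A}
Thompson's groups $F$, $T$ and $V$ have $\ALOGTIME$-hard word problems. So does
every finitely generated weakly branched self-similar group that has a finitely
generated branching subgroup.
\end{corollaryA}

In the \emph{compressed word problem} the input word is described by a
straight-line program, that is, by a circuit of multiplication gates. This
problem is solvable in polynomial time for finite and for free groups, but it is
$\mathsf{coNP}$-hard for $G\wr\Z$ whenever $G$ is non-abelian \cite{Loh14}. The
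second and more difficult main result of \cite{BFLW} goes much further.

\begin{corollaryA}[\cite{BFLW}]\label{cor:B}
Thompson's groups, the Grigorchuk group and the Gupta--Sidki groups have
$\PSPACE$-complete compressed word problems. So does $G\wr\Z$ if $G$ is a finite
non-solvable group or a free group of finite rank at least two.
\end{corollaryA}

The original proof of Corollary~\ref{cor:B} is a long chain of reductions. A
uniform version of Barrington's theorem is scaled up to leaf languages. The
circuit that computes the leaves is simulated by the greedy algorithm for
super-decreasing subset sum, refining \cite{KR}. Three super-decreasing
sequences are turned into straight-line programs by \cite{LL}, and these are
nested and spaced to give a word over $G\wr\Z$. For torsion groups, this word is
then transferred to $G\wr(\Z/p^m)$, which is embedded in $G$.

We reprove both corollaries, and the general theorems from which \cite{BFLW}
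derives them, without using any result of that paper. Two independent arguments
replace the chain.

The first applies when a copy of $G$ inside $G$ commutes with one of its
conjugates. Iteration gives $2^n$ commuting copies, one for each assignment to
$n$ Boolean variables. We record only how an element acts on these copies by
conjugation, so its other effects never have to be computed. Then one equation
for each logical operation translates quantified Boolean formulas into $G$
(Theorem~\ref{thm:qbf}). A reader who wants only $\PSPACE$-hardness for the
groups of Thompson, Grigorchuk and Gupta--Sidki needs just
Lemmas~\ref{lem:examples} and~\ref{lem:rules}, the elementary facts of
Section~\ref{sec:slp}, and that theorem. No leaf languages, subset sums or
wreath products occur in this proof. Unlike the proof in \cite{BFLW}, it needs
no torsion in the branching subgroup (Corollary~\ref{cor:branched}). The same
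idea reduces the group theory behind Corollary~\ref{cor:A} to a one-line
induction (Theorem~\ref{thm:sens}).

The second argument proves the general theorem of \cite{BFLW} that the
compressed word problem for $G\wr\Z$ is hard for $\forall\LEAF(\WP(G/Z(G)))$
(Theorem~\ref{thm:wreath}). Super-decreasing sequences serve there to list
subset sums in increasing order along a string. In a wreath product this is
unnecessary, because shifts can be undone. We may therefore use arbitrary
integer weights, and each gate of a circuit becomes one linear equation.

Several ingredients come from earlier work. The closest relative of
Theorem~\ref{thm:qbf} is the reduction of Kotowsky and W\"achter \cite{KW},
which also evaluates a quantified formula on all assignments in parallel by
means of commutators. There the group is built from $A_5$ and depends on the
formula, and for the Grigorchuk group they appeal to \cite{BFLW}. Taking a
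commutator with an element that displaces a subgroup is a classical device; see
\cite{CFLM} for such displacement conditions. The product in
Lemma~\ref{lem:cube} is a non-commutative form of the generating function
$\prod_i(1+X^{c_i})$ of subset sums. A similar recursion is used in
\cite{Loh26}, and packing equations into digits goes back to Karp \cite{Karp}.
From \cite{BFLW} we keep the easy upper bounds, the last step in the proof of
Theorem~\ref{thm:wreath}, and the form of Barrington's argument in
Section~\ref{sec:nc1}. The recursion in Theorem~\ref{thm:sens} is theirs with
the signs removed, but its analysis is different.

\section{General notations}

We put $[a..b]=\{a,\dots,b\}$ and denote the empty word by $\varepsilon$. Bit
strings are identified with $0/1$-vectors, and $\bin(\beta)$ is the number with
binary expansion $\beta$. Products indexed by $\bits^m$ are taken in
lexicographic order. Truth values are the integers $0$ and $1$. Thus, for a
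group element $g$ and a truth value $e$, the power $g^e$ is $g$ if $e$ is true
and $1$ otherwise.

\section{Groups}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$, and $Z(G)$ for the center of
$G$. Generating sets $\Sigma$ are finite, closed under inversion, and contain a
padding letter $1$. The set of words over $\Sigma$ that are trivial in $G$ is
$\WP(G)$.

\subsection{Wreath products}

The wreath product $G\wr A$ is $G^{(A)}\rtimes A$, where $A$ acts by translation
on the group $G^{(A)}$ of finitely supported maps $A\to G$. We identify $G$ with
the maps supported at the identity of $A$. For $A=\Z$, with generator $\tau$, we
abbreviate
\[
f\sh{k}=\tau^{-k}f\tau^{k},\qquad\text{so that}\quad f\sh{k}(p)=f(p-k).
\]
In particular, for $a\in G$ the map $a\sh{k}$ has value $a$ at $k$ and is
trivial elsewhere.

\subsection{Thompson's groups and weakly branched groups}\label{sec:groups}

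Thompson's group $F$ consists of the increasing piecewise linear homeomorphisms
of $[0,1]$ with finitely many breakpoints, all dyadic, and slopes in $2^\Z$. The
groups $F<T<V$ are finitely generated \cite{CFP}. The complements of their word
problems are context-free \cite{LS}, and hence decidable in space $O(\log^2n)$
\cite{LSH}.

Let $X$ be a finite alphabet and $g$ an automorphism of the rooted tree $X^*$.
The \emph{state} $g@v$ is the automorphism defined by $(vw)^g=v^gw^{g@v}$. By
$v*g$ we denote the automorphism that acts as $g$ below $v$ and fixes all other
vertices. A group $G$ of automorphisms is \emph{self-similar} if it contains all
states of its elements. Such a group is \emph{weakly branched} if it has a
\emph{branching subgroup}, that is, a subgroup $K\ne1$ with $v*K\le K$ for all
$v$. It is \emph{contracting} if there is a finite set that contains all
sufficiently deep states of each $g\in G$. The Grigorchuk group and the
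Gupta--Sidki groups are finitely generated and contracting, and they have
branching subgroups of finite index \cite{BGS,Nek}. These subgroups are
therefore finitely generated. The next lemma is well known.

\begin{lemma}\label{lem:contracting}
A finitely generated contracting group has its word problem in logarithmic
space.
\end{lemma}

\begin{proof}
There are constants $\lambda<1$, $h$ and $k$ such that word length satisfies
$\|g@v\|\le\lambda\|g\|+k$ for all $g$ and all $v\in X^h$
\cite[Section~2.11]{Nek}. If $\|g\|\le n$, then on some level of depth
$O(\log n)$ all states of $g$ lie in the finite ball of radius
$1+k/(1-\lambda)$. Each non-trivial element of this ball moves a vertex of
bounded depth. Hence $g\neq1$ if and only if $g$ moves a vertex of depth
$O(\log n)$. We try these vertices in turn, applying the input letter by letter.
Each generator has finitely many states, so it acts as a finite transducer.
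\end{proof}

\subsection{Self-displacing groups}

\begin{definition}
A group $G$ is \emph{self-displacing} if there are an injective endomorphism
$\sigma$ of $G$ and a non-central $t\in G$ such that $\sigma(G)$ and
$\sigma(G)^t$ commute elementwise.
\end{definition}

\begin{lemma}\label{lem:examples}
The following groups are self-displacing: Thompson's group $F$, every branching
subgroup $K$, and every group $G$ that contains a copy of $G\wr A$ for some
$A\ne1$.
\end{lemma}

\begin{proof}
For $F$, let $\sigma$ rescale a homeomorphism to $[\frac14,\frac12]$, and let
$t\in F$ map this interval onto $[\frac12,\frac34]$. For $K$, take any $t\ne1$
in $K$ and a vertex $v$ moved by $t$, and put $\sigma(g)=v*g$. In the last case,
let $\sigma$ map $G$ onto one coordinate of $G^{(A)}$, and take $t\ne1$ in $A$.
Each time, the image of $\sigma$ and its conjugate by $t$ are non-trivial and
have disjoint supports. So they commute, and $t$ is not central.
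\end{proof}

Fix such $G$, $\sigma$ and $t$, and put
\[
\sigma_0(g)=\sigma(g),\qquad \sigma_1(g)=t\,\sigma(g)\,t^{-1},\qquad
\delta(g)=\sigma_0(g)\,\sigma_1(g).
\]
The images of $\sigma_0$ and $\sigma_1$ commute, so $\delta$ is an endomorphism
too. For $u=u_1\cdots u_k\in\bits^*$ let
$\sigma_u=\sigma_{u_1}\circ\dots\circ\sigma_{u_k}$, which is injective. For
$w,g\in G$ we write
\[
w\at{u}g\qquad\text{if}\qquad \sigma_u(h)^w=\sigma_u(h^g)\ \text{ for all }h\in G.
\]
In words, $w$ acts like $g$ on the copy $\sigma_u(G)$.

\begin{lemma}\label{lem:rules}
The following rules hold for $u,v\in\bits^*$ and $b\in\bits$.
\begin{enumerate}[(a)]
\item The pairs $(w,g)$ with $w\at{u}g$ form a subgroup of $G\times G$.
\item If $w\at{u}g$ and $g\at{v}g'$, then $w\at{uv}g'$.
\item $\delta(g)\at{b}g$, \ $\sigma_1(g)\at{b}g^b$, \ $\sigma(g)\at{0}g$, \ and
\ $[t,\sigma(g)]\at{0}g$.
\item If $s\at{u}t$ and $w\at{u1v}g$, then $w^s\at{u0v}g$.
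\end{enumerate}
\end{lemma}

\begin{proof}
Rule (a) is immediate, and (b) is the computation
$\sigma_{uv}(h)^w=\sigma_u(\sigma_v(h)^g)=\sigma_{uv}(h^{g'})$.
For (c), note that $\sigma_b(g)\at{b}g$ and that factors centralizing
$\sigma_b(G)$ have no effect. This gives the first three statements, and also
the last because $[t,\sigma(g)]=\sigma(g^{-1})^t\,\sigma(g)$.
In (d) we have $\sigma_{u1v}(h)^s=\sigma_u(\sigma_{1v}(h)^t)=\sigma_{u0v}(h)$
for all $h$. Therefore
\[
\sigma_{u0v}(h)^{s^{-1}ws}=\sigma_{u1v}(h)^{ws}=\sigma_{u1v}(h^g)^s
=\sigma_{u0v}(h^g).\qedhere
\]
\end{proof}

\section{Complexity theory}

Reductions to compressed word problems are logspace many-one reductions. We
write $\polyL$ for polylogarithmic space. We use two textbook facts \cite{AB}.
First, truth of quantified Boolean formulas is $\PSPACE$-complete, and so is
falsity. Second, every polynomial time function is computed by circuits of
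binary $\nand$-gates that can be constructed in logarithmic space.

\subsection{Leaf languages}

Consider a nondeterministic polynomial time machine with ordered transitions
that prints one letter at the end of each computation. Its \emph{leaf string} on
an input lists these letters from left to right in the computation tree. A
language is in $\LEAF(K)$ if it is the set of inputs on which some such machine
has its leaf string in $K$. For a class $\mathsf C$, the class $\forall\mathsf C$
consists of the languages
$\{z\mid z\#\beta\in L'\text{ for all }\beta\in\bits^{p(|z|)}\}$, where
$L'\in\mathsf C$ and $p$ is a polynomial.

Let $G$ be generated by $\Sigma$ and let $N$ be a normal subgroup. Then
$L\in\forall\LEAF(\WP(G/N))$ if and only if there are $m_1,m_2$, polynomial in
$|z|$, and letters $\lambda(z,\beta,\gamma)\in\Sigma$, computable in polynomial
time, such that
\begin{equation}\label{eq:leaf}
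z\in L\iff \lambda_\beta:=\prod_{\gamma\in\bits^{m_2}}\lambda(z,\beta,\gamma)\in N
\quad\text{for all }\beta\in\bits^{m_1}.
\end{equation}
Indeed, a machine can guess $\gamma$ and print $\lambda(z,\beta,\gamma)$.
Conversely, code the choices of a machine by bit blocks of a fixed length,
preserving their order. If $\gamma$ is the code of a complete computation on
$z\#\beta$ followed by zeros, let $\lambda(z,\beta,\gamma)$ be the printed
letter. Otherwise let it be $1$. The choice of generators does not matter, since
a leaf can be replaced by a subtree of constant size.

\subsection{Circuit complexity}\label{sec:circuits}

The class $\NC$ is defined by Boolean circuits of bounded fan-in and logarithmic
depth. Its uniform version is $\ALOGTIME$, alternating logarithmic time. A
\emph{$\nand$-tree} of depth $d$ is a family of bits $e_u$,
$u\in\bits^{\le d}$, with $e_u=\nand(e_{u0},e_{u1})$ for $|u|<d$. An
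\textsf{or} of two \textsf{and}s is a $\nand$ of two $\nand$s. So for even $d$,
the root has the value
\begin{equation}\label{eq:alt}
e_\varepsilon=\exists u_1\forall u_2\cdots\exists u_{d-1}\forall u_d:\ e_{u_1\cdots u_d}.
\end{equation}

We use the following standard normal form. For $L\in\NC$ and each input length
$n$, there is a $\nand$-tree of depth $O(\log n)$, with input literals and
constants at its leaves, whose root is $0$ exactly on the inputs from $L$. For
$L\in\ALOGTIME$, the depth and the label of a given leaf are computable in time
$O(\log n)$. To obtain the tree, unfold a circuit for the complement of $L$ and
push the negations to the inputs. In the uniform case, take instead the
computation tree of an alternating machine that reads one input bit at the end
of each path \cite[Lemma~2.41]{Vol}. Dummy branchings and a clock bring either
tree into the shape \eqref{eq:alt}.

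A \emph{$G$-program} is a sequence of instructions $(j,a,b)$ with
$a,b\in\Sigma$. Such an instruction yields $a$ if the $j$-th input bit is $1$,
and $b$ otherwise. The program accepts if the resulting word is trivial in $G$.
A family of programs, one for each input length $n$, is \emph{uniform} if the
lengths are powers of two, and the length and any specified instruction can be
computed in time $O(\log n)$. A family of polynomial length is a projection
reduction to $\WP(G)$. A uniform family is a uniform projection, and in
particular a $\mathsf{DLOGTIME}$-reduction.

\section{Efficiently non-solvable groups}

For even $l$ let
$\kappa(y_0,\dots,y_{l-1})=[y_0,y_1][y_2,y_3]\cdots[y_{l-2},y_{l-1}]$.

\begin{definition}[\cite{BFLW}]\label{def:ens}
A group $G$ generated by $\Sigma$ is \emph{efficiently non-solvable (ENS)} if
there are an integer $\mu\ge1$ and a power of two $l\ge2$ such that, for each
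$d\ge1$, there are elements $g_v=g_{d,v}$, $v\in[0..l-1]^{\le d}$, with the
following properties:
\begin{enumerate}[(i)]
\item for $|v|=d$, the element $g_v$ is given by a word of length $2^{\mu d}$;
\item $g_v=\kappa(g_{v0},\dots,g_{v(l-1)})$ for $|v|<d$;
\item $g_\varepsilon\ne1$.
\end{enumerate}
It is \emph{uniformly} ENS if a letter of the word in (i) can be computed in
time $O(d)$ from $v$ and its position in binary. If $l=2$, the group is
(uniformly) \emph{strongly} ENS, or \emph{SENS}.
\end{definition}

In \cite{BFLW} any even $l$ is allowed. Adding subtrees labelled by $1$ rounds
it up to a power of two. Shorter words in (i) can be padded. The definition is
independent of $\Sigma$, because each letter can be replaced by a word of a
fixed length $2^c$. For the same reason it passes to finitely generated
overgroups.

\begin{lemma}\label{lem:finite}
A finitely generated group with a finite non-solvable quotient is uniformly ENS.
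This includes finite non-solvable groups and free groups of finite rank at least
two.
\end{lemma}

\begin{proof}
The quotient has a perfect subgroup $H\ne1$. For large $l$ we can fix, for every
element of $H$, an expression $\kappa(h_0,\dots,h_{l-1})$ with all $h_j\in H$.
Label the root by a non-trivial element of $H$, and use these expressions to
label the rest of the tree. A finite automaton computes the label of $v$. Lift
the leaf labels to fixed preimages, which we include in $\Sigma$, and define the
other $g_v$ by (ii). Then $g_\varepsilon$ maps to the label of the root.
\end{proof}

\begin{theorem}\label{thm:sens}
Every finitely generated self-displacing group is uniformly SENS.
\end{theorem}

\begin{proof}
Put $C_0(g)=g$ and $C_{d+1}(g)=[C_d(t),C_d(\sigma(g))]$. Then
$C_d(g)\at{0^d}g$ for all $g$, since induction and Lemma~\ref{lem:rules} give
\[
C_{d+1}(g)\at{0^d}[t,\sigma(g)]\at{0}g.
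\]
As $t$ is not central, it follows that $C_d(t)\ne1$. Let $r(v)$ be the number of
trailing ones of $v$. Then the elements $g_v=C_{d-|v|}(\sigma^{r(v)}(t))$
satisfy (ii) and (iii).

Assume $t\in\Sigma$, and represent $\sigma$ by a substitution
$\Sigma\to\Sigma^{2^\mu}$. A leaf carries a word $\sigma^r(t)$ of length
$2^{\mu r}$ with $r\le d$, which we pad on the right. To find a letter of
$\sigma^r(t)$, start with $t$ and read the $r$ digits of the position in base
$2^\mu$ from the left. Each digit selects a letter in the image of the current
letter. This takes time $O(d)$.
\end{proof}

\section{ENS groups have $\NC$-hard word problems}\label{sec:nc1}

For $v\in[0..l-1]^*$ let $\bar v\in\bits^*$ be obtained by reducing each digit
modulo $2$.

\begin{lemma}\label{lem:barrington}
Let $G$ be ENS and let $(e_u)$ be a $\nand$-tree of depth $d$. For each
$v\in[0..l-1]^{\le d}$ there is a word $P_v$ of length $(4l)^{d-|v|}2^{\mu d}$
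that represents $g_v^{e_{\bar v}}$. Each letter of $P_v$ is given by an
expression $a$ or $a^{e_u}$, with $a\in\Sigma$ and $u$ a leaf, and this
expression does not depend on the leaf values. If $G$ is uniformly ENS, it can
be computed from $d$, $v$ and the position in time $O(d)$.
\end{lemma}

\begin{proof}
For $|v|=d$, let $Q_v$ be the given word for $g_v$, and obtain $P_v$ from it by
replacing each letter $a$ with $a^{e_{\bar v}}$. For $|v|<d$ put
\begin{align*}
Q_v&=\kappa(Q_{v0},\dots,Q_{v(l-1)})\ \kappa(Q_{v0},\dots,Q_{v0}),\\
P_v&=\kappa(Q_{v0},\dots,Q_{v(l-1)})\ \kappa(P_{v0},\dots,P_{v(l-1)})^{-1}.
\end{align*}
The second factor of $Q_v$ is trivial in $G$, so $Q_v$ represents $g_v$. By
induction, the second factor of $P_v$ represents $g_v^{-1}$ if
$e_{\bar v0}=e_{\bar v1}=1$, and $1$ otherwise. So $P_v$ has the required value.

Each of the words $P_v^{\pm1},Q_v^{\pm1}$ consists of $4l$ equally long blocks
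of the form $P_{vj}^{\pm1}$ or $Q_{vj}^{\pm1}$, in a pattern independent of $v$.
Hence a four-state transducer, reading the leading digits of a position in base
$4l$, finds the leaf and the type of the block containing that position. The
last $\mu d$ bits, complemented if the block is inverted, give the position in
the word at that leaf.
\end{proof}

\begin{theorem}[\cite{BFLW}]\label{thm:nc1}
If $G$ is ENS, every language in $\NC$ is accepted by $G$-programs of polynomial
length. If $G$ is uniformly ENS, every language in $\ALOGTIME$ is accepted by a
uniform family of such programs. Thus $\WP(G)$ is $\NC$-hard under projections,
respectively $\ALOGTIME$-hard under uniform projections.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:barrington} to the tree of depth $O(\log n)$ from
Section~\ref{sec:circuits}. Every letter of $P_\varepsilon$ is an instruction.
Since $g_\varepsilon\ne1$, the word $P_\varepsilon$ is trivial exactly when
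$e_\varepsilon=0$.
\end{proof}

Corollary~\ref{cor:A} follows from Lemma~\ref{lem:examples} and
Theorems~\ref{thm:sens} and~\ref{thm:nc1}.

\section{Compressed words}\label{sec:slp}

A \emph{straight-line program} (SLP) is an acyclic context-free grammar with one
rule for each variable. It derives a single word. The problem $\CWP(G)$ asks
whether the word derived by a given SLP over $\Sigma$ is trivial in $G$.
Substituting words for letters reduces $\CWP(H)$ to $\CWP(G)$ for every finitely
generated $H\le G$. We use the following elementary facts; see \cite{Loh14}.

\begin{enumerate}[(S1)]
\item Rules may contain inverses, and powers with binary exponents. These are
removed in logarithmic space by adding an inverse copy of each variable and by
repeated squaring.
\item Given $a\in\Sigma$ and a list $\varphi_1,\dots,\varphi_m$ from a fixed
finite set of endomorphisms, an SLP for $\varphi_1\cdots\varphi_m(a)$ is
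computable in logarithmic space. Use variables $A_{j,a}$ with $A_{0,a}\to a$.
The right-hand side of $A_{j,a}$ is a word for $\varphi_j(a)$ with each letter
$b$ replaced by $A_{j-1,b}$.
\item The length of the derived word, its $i$-th letter, and the number of
occurrences of a letter among its first $i$ letters are computable in polynomial
time. Count the letters below each variable, and descend along one path of the
derivation tree.
\end{enumerate}

\begin{lemma}\label{lem:upper}
If $\WP(G)\in\polyL$, then $\CWP(G)\in\PSPACE$ and
$\forall\LEAF(\WP(G))\subseteq\PSPACE$.
\end{lemma}

\begin{proof}
Run the algorithm for $\WP(G)$ on the derived word, respectively on each word
$\lambda_\beta$ from \eqref{eq:leaf}. These words have at most exponential
length, and their letters can be recomputed on demand.
\end{proof}

\section{Compressed word problems for wreath products}

\begin{theorem}[\cite{BFLW}]\label{thm:wreath}
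For every finitely generated group $G\ne1$, the problem $\CWP(G\wr\Z)$ lies in
$\forall\LEAF(\WP(G))$ and is hard for $\forall\LEAF(\WP(G/Z(G)))$. It is thus
complete for $\forall\LEAF(\WP(G))$ if $Z(G)=1$.
\end{theorem}

The reduction rests on the following observation.

\begin{lemma}\label{lem:cube}
Given a word for $u\in G^{(\Z)}$ and an affine form
$\Lambda(x)=c_0+c_1x_1+\dots+c_mx_m$ with integer coefficients in binary, one
can compute in logarithmic space an SLP for the element
\[
\prod_{x\in\bits^m}u\sh{\Lambda(x)}.
\]
\end{lemma}

\begin{proof}
Take the rules $U_m\to\tau^{-c_0}u\,\tau^{c_0}$ and
$U_{i-1}\to U_i\,\tau^{-c_i}U_i\,\tau^{c_i}$, with start variable $U_0$. The two
copies of $U_i$ produce the factors with $x_i=0$ and with $x_i=1$, in this
order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wreath}]
For the upper bound, let an SLP derive $w=w_1\cdots w_r$, and let $\eta_i$ be
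the exponent sum of $\tau$ in $w_1\cdots w_i$. Then
$w=\bigl(\prod_{i:\,w_i\in\Sigma}w_i\sh{-\eta_i}\bigr)\tau^{\eta_r}$ in
$G\wr\Z$. So $w=1$ if and only if $\eta_r=0$ and, for every $p\in[-r..r]$, the
letters $w_i\in\Sigma$ with $\eta_i=p$ have trivial product. If $\eta_r\neq0$,
print a single non-trivial letter. Otherwise quantify universally over $p$ and
branch over $i$. Print $w_i$ if $w_i\in\Sigma$ and $\eta_i=p$, and print $1$ in
all other cases. By (S3) each branch takes polynomial time.

For the lower bound, let $L$ be given by \eqref{eq:leaf} with $N=Z(G)$, and fix
an input $z$. List $\Sigma$ as $a_0,\dots,a_{n-1}$, with repetitions so that $n$
is a power of two.

\medskip\noindent\emph{Step 1: from gates to equations.}
Construct a $\nand$-circuit with inputs $\beta,\gamma$ whose $\log_2n$ output
gates spell an index $i$ with $a_i=\lambda(z,\beta,\gamma)$. Regard its inputs
and its gates $y_0,\dots,y_{k-1}$ as $0/1$-variables. Add further
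$0/1$-variables $s_0,\dots,s_{k-1}$, and write $x=(\beta,\gamma,y,s)$. If gate
$y_j$ reads the variables $p_j$ and $q_j$, put
\[
E_j(x)=p_j+q_j-s_j-2(1-y_j)\in[-3..2].
\]
The equation $E_j(x)=0$ says that $1-y_j$ and $s_j$ are the two binary digits of
$p_j+q_j$. Equivalently, $y_j=\nand(p_j,q_j)$ and $s_j=(p_j+q_j)\bmod2$. Call
$x$ \emph{correct} if all $E_j(x)$ vanish. Then every pair $(\beta,\gamma)$
extends to exactly one correct $x$.

Let $I(x)\in[0..n-1]$ be the number spelled by the output variables, which is a
linear form in $x$. Put $M=4^kn$ and
\[
\Lambda(x)=I(x)+n\sum_{j=0}^{k-1}4^jE_j(x)+M\,\bin(\beta).
\]
For every $x=(\beta,\gamma,y,s)$, every integer $b$ and every $i\in[0..n-1]$ we
have
\begin{equation}\label{eq:digits}
\Lambda(x)=Mb+i\iff I(x)=i,\ \ x\text{ is correct},\ \text{ and }\ \bin(\beta)=b.
\end{equation}
Indeed, reducing the left equation modulo $n$ gives $I(x)=i$. Since
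$|E_j(x)|<4$, reducing it modulo $4n,4^2n,\dots,4^kn$ then gives
$E_0(x)=0,\dots,E_{k-1}(x)=0$ in turn. What remains is $\bin(\beta)=b$. The
converse is clear.

\medskip\noindent\emph{Step 2: producing the leaf strings.}
Let
\[
u=\prod_{i=0}^{n-1}a_i\sh{-i},\qquad f=\prod_{x}u\sh{\Lambda(x)}.
\]
At position $Mb$, the factor $u\sh{\Lambda(x)}$ has value $a_i$ if
$\Lambda(x)=Mb+i$ with $i\in[0..n-1]$, and value $1$ otherwise. By
\eqref{eq:digits}, only the correct $x$ that begin with $\beta$ contribute at
position $M\bin(\beta)$. There is one of these for each $\gamma$, it contributes
$\lambda(z,\beta,\gamma)$, and they occur in the lexicographic order of
$\gamma$. Hence
\[
f(M\bin(\beta))=\lambda_\beta\qquad\text{for all }\beta\in\bits^{m_1}.
\]

\medskip\noindent\emph{Step 3: erasing the other positions.}
Let
\[
h_i=\prod_{\beta}a_i\sh{M\bin(\beta)},\qquad
w=\prod_{i=0}^{n-1}[f,h_i]\sh{i}.
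\]
The map $[f,h_i]$ has value $[\lambda_\beta,a_i]$ at $M\bin(\beta)$ and is
trivial elsewhere. The $n$ factors of $w$ are therefore supported in different
residue classes modulo $M$. So $w=1$ if and only if every $\lambda_\beta$
commutes with every generator, that is, if and only if $z\in L$.

The coefficients of $\Lambda$ are sums of signed powers of two that can be read
off the circuit, so they are computable in logarithmic space.
Lemma~\ref{lem:cube} now gives SLPs for $f$ and the $h_i$, and hence for $w$.
\end{proof}

\section{PSPACE-complete compressed word problems}

For wreath products it remains to apply Barrington's argument at polynomial
depth, as Hertrampf et al.\ \cite{HLSVW} did for finite groups. The SENS case of
the next statement is in \cite{BFLW}.

\begin{corollary}\label{cor:wreath}
If $G$ is uniformly ENS, then $\CWP(G\wr\Z)$ is $\PSPACE$-hard.
\end{corollary}

\begin{proof}
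Let $\Phi=\exists x_1\forall x_2\cdots\forall x_d\,\varphi$ be a closed formula
with $\varphi$ quantifier-free. By \eqref{eq:alt}, its truth value $e$ is the
root of the $\nand$-tree with leaves $\varphi(u)$. Put two copies of this tree
below a new root, and apply Lemma~\ref{lem:barrington} with depth $d+1$. For
$j\in[0..l-1]$, the word $P_j$ represents $g_j^{e}$, and its letters are
computable in polynomial time. The $g_j$ are not all central, since
$g_\varepsilon\ne1$. So $\Phi$ is false if and only if all $P_j$ are central.
This is a condition of the form \eqref{eq:leaf} with $N=Z(G)$, and
Theorem~\ref{thm:wreath} applies.
\end{proof}

The remaining groups are treated directly. By Lemma~\ref{lem:examples}, the next
theorem contains the result of \cite{BFLW} on groups with $G\wr A\le G$ for some
$A\neq1$.

\begin{theorem}\label{thm:qbf}
If $G$ is finitely generated and self-displacing, then $\CWP(G)$ is
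$\PSPACE$-hard.
\end{theorem}

\begin{proof}
Let $\Phi$ be a closed formula built from variables $x_1,\dots,x_n$ with $\neg$,
$\wedge$ and $\forall$, in which each variable is quantified once. For a
subformula $\psi$ of length at most $d$ and for $g\in G$, define
$W_d(\psi,g)\in G$ by
\begin{align*}
W_d(x_i,g)&=\delta^{i-1}\sigma_1\delta^{n-i}\sigma^d(g),\\
W_d(\neg\psi,g)&=\delta^n\sigma^d(g)\cdot W_d(\psi,g)^{-1},\\
W_d(\psi\wedge\chi,g)&=\bigl[W_{d-1}(\psi,t),\ W_{d-1}(\chi,\sigma(g))\bigr],\\
W_d(\forall x_i\,\psi,g)&=\bigl[W_{d-1}(\psi,t),\
W_{d-1}(\psi,\sigma(g))^{\delta^{i-1}(t)}\bigr].
\end{align*}
Here juxtaposition of endomorphisms is composition. Write $\psi(\alpha)$ for the
truth value of $\psi$ under an assignment $\alpha\in\bits^n$.

\begin{claim}
If $\alpha$ is zero on all variables quantified within $\psi$, then
$W_d(\psi,g)\at{\alpha0^d}g^{\psi(\alpha)}$.
\end{claim}

We use induction on the formula and the rules of Lemma~\ref{lem:rules}. For a
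variable, apply (c) once for each letter of $\alpha0^d$ and combine the steps by
(b). In the same way $\delta^n\sigma^d(g)\at{\alpha0^d}g$, which together with
(a) settles negation. For a conjunction, (a) and (c) give
\[
W_d(\psi\wedge\chi,g)\at{\alpha0^{d-1}}
\bigl[t^{\psi(\alpha)},\sigma(g)^{\chi(\alpha)}\bigr]
\at{0}g^{\psi(\alpha)\chi(\alpha)},
\]
where the middle term is $1$ unless both exponents are $1$.

For $\forall x_i\,\psi$, write $\alpha=u0v$ with $|u|=i-1$, and let
$\alpha'=u1v$. The induction hypothesis for $\psi$ applies to both $\alpha$ and
$\alpha'$. Since $\delta^{i-1}(t)\at{u}t$, rule (d) turns the hypothesis for
$\alpha'$ into
\[
W_{d-1}(\psi,\sigma(g))^{\delta^{i-1}(t)}\at{\alpha0^{d-1}}\sigma(g)^{\psi(\alpha')}.
\]
The computation for conjunctions now gives
$W_d(\forall x_i\,\psi,g)\at{\alpha0^d}g^{\psi(\alpha)\psi(\alpha')}$. This
proves the claim.

Let $D$ be the length of $\Phi$ and $e$ its truth value, and fix $h\in G$ with
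$[h,t]\ne1$. The claim for $\alpha=0^n$ yields
\[
\bigl[\sigma^{n+D}(h),\,W_D(\Phi,t)\bigr]=\sigma^{n+D}\bigl([h,t^e]\bigr),
\]
which is trivial if and only if $\Phi$ is false. To obtain an SLP for the left
side, take one variable for each $W_d(\psi,\sigma^r(t))$ with $d+r\le D$. There
are $O(D^3)$ of these, and the four defining equations are their rules. The
images of $t$ and $h$ under compositions of $\sigma$, $\sigma_1$ and $\delta$
are supplied by (S2). All rules can be written down in logarithmic space.
\end{proof}

\begin{corollary}\label{cor:branched}
Let $G$ be a finitely generated weakly branched group with a finitely generated
branching subgroup. Then $\CWP(G)$ is $\PSPACE$-hard, and it is
$\PSPACE$-complete if $G$ is contracting.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:examples} and Theorem~\ref{thm:qbf} to the branching
subgroup. The upper bound follows from Lemmas~\ref{lem:contracting}
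and~\ref{lem:upper}.
\end{proof}

In \cite{BFLW} this is proved only in the presence of torsion. An example
without torsion is the Basilica group. It is contracting and weakly branched
over its commutator subgroup \cite{GZ}, which is finitely generated
\cite[Section~4]{Fra}. So its compressed word problem is $\PSPACE$-complete.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The Grigorchuk and Gupta--Sidki groups are covered by
Corollary~\ref{cor:branched}. For $F$, and hence for $T$ and $V$, hardness
follows from Lemma~\ref{lem:examples} and Theorem~\ref{thm:qbf}. Their word
problems are in $\polyL$ (Section~\ref{sec:groups}), so Lemma~\ref{lem:upper}
gives the upper bound. For the wreath products, hardness follows from
Lemma~\ref{lem:finite} and Corollary~\ref{cor:wreath}. Finite groups and free
groups have word problems in logarithmic space \cite{LZ}, so
Theorem~\ref{thm:wreath} and Lemma~\ref{lem:upper} give the upper bound.
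\end{proof}

\section{Conclusion and open problems}

One algebraic condition, self-displacement, makes the word problem of a finitely
generated group $\ALOGTIME$-hard and its compressed word problem
$\PSPACE$-hard. Finite generation of the branching subgroup in
Corollary~\ref{cor:branched} serves only to represent the endomorphisms by
substitutions. We do not know whether it can be omitted. For wreath products,
Theorem~\ref{thm:wreath} still leaves a gap between $G$ and $G/Z(G)$, and we do
not know the exact complexity of $\CWP(G\wr\Z)$ for general $G$ with non-trivial
center.

\end{document}
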